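\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\EE{{\mathcal E}}
\def\sA{{\mathcal A}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf On the Szeg\H{o}--Weinberger inequality for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\R^d$, $d\ge2$, be a set of finite positive measure, and let $\mu(D)$ be the spectral gap of the regional fractional Laplacian of order $\alpha\in(0,2)$ in $D$ with Neumann boundary condition. For a bounded Lipschitz open set, this is the spectral gap of the reflected $\alpha$-stable process.

We prove that, for every $d\ge2$ and every $\alpha\in(0,2)$, balls are the only maximizers of $\mu(D)$ among sets of given measure. Moreover, the deficit in this inequality controls the square of the Fraenkel asymmetry of $D$, and the exponent $2$ is optimal.

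The proof needs no formula for the eigenfunctions of the ball and no information on their regularity or monotonicity. Its main ingredient is an extension inequality for arbitrary radial vector fields, which takes different forms for $\alpha<1/2$ and $\alpha\ge1/2$.
\end{abstract}

\section{Introduction}

Among bounded smooth domains of given volume, the ball has the largest first non-zero Neumann eigenvalue of the Laplacian. This was conjectured in the plane by Kornhauser and Stakgold \cite{KS}. It was proved by Szeg\H{o} \cite{Sz} for simply connected planar domains, and by Weinberger \cite{W} in general. In probabilistic terms, reflected Brownian motion has the fastest exponential rate of convergence to equilibrium when the domain is a ball.

The same question can be asked for stable processes. Let $\alpha\in(0,2)$. For a Borel set $D\subset\R^d$ with $0<|D|<\infty$, put
\begin{equation}\label{e:form}
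\EE_D(u):=\frac12\int_D\int_D\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy
\end{equation}
and
\begin{equation}\label{e:mu}
\mu(D):=\inf\Big\{\EE_D(u):\ \int_Du^2\,dx=1,\ \int_Du\,dx=0\Big\}.
\end{equation}
Suppose that $D$ is a bounded Lipschitz open set. Up to a normalizing constant, \eqref{e:form} with its maximal domain is then the Dirichlet form of the reflected $\alpha$-stable process of \cite{BBC}. Its generator is the regional fractional Laplacian, see \cite{GM}, and $\mu(D)$ is the first non-zero Neumann eigenvalue. Analytically, $1/\mu(D)$ is the best constant in the fractional Poincar\'e--Wirtinger inequality in $D$.

In this paper we determine the sets of given measure that maximize $\mu(D)$. Let $B$ be the unit ball, and define the Fraenkel asymmetry of $D$ by
$$
\sA(D):=\inf\Big\{\frac{|D\triangle B'|}{|D|}:\ B'\text{ is a ball with }|B'|=|D|\Big\}.
$$
Our main result, Theorem \ref{t:main}, says that for all $d\ge2$ and $\alpha\in(0,2)$ there exists $C=C(d,\alpha)>0$ such that
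\begin{equation}\label{e:intro}
|D|^{\alpha/d}\mu(D)\le |B|^{\alpha/d}\mu(B)-C\sA(D)^2 .
\end{equation}
The set $D$ need not be open, bounded or connected. Our second result, Theorem \ref{t:sharp}, says that the exponent $2$ cannot be lowered, even for smooth convex sets.

For the Laplacian, the analog of \eqref{e:intro} and the optimality of its exponent are due to Brasco and Pratelli \cite{BP}. The eigenvalue \eqref{e:mu} and its limits as $\alpha\to2$ and $\alpha\to0$ were studied in \cite{DS} and \cite{TW}, and boundary regularity for the Neumann problem was studied in \cite{FR}. We know of no earlier proof of the maximality of the ball, even without the remainder term, for any $\alpha\in(0,2)$ and $d\ge2$. For the killed stable process, the corresponding Faber--Krahn inequality follows by symmetrization, see for instance \cite{BLP}. That method does not apply here. We need an upper bound, and in any case symmetrization does not act monotonically on \eqref{e:form}, see \cite{LW}.

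Our test functions are those of Weinberger \cite{W}, namely the components of a radial field $F(x)=g(|x|)x/|x|$, centered by means of Brouwer's theorem. For the Laplacian, $g$ is given by a Bessel function in $B$ and is constant outside $B$. The energy of $F$ in $D$ is the integral over $D$ of a radial density, and one concludes from the monotonicity of this density and of $g$. Two difficulties arise in the non-local case. The energy $\EE_D(F)$ is quadratic in ${\bf 1}_D$, and the profile $g$ is not explicit and is not given by an ordinary differential equation.

We handle the first difficulty by charging the energy of each pair of points to the point farther from the origin. This bounds $\EE_D(F)$ by the integral over $D$ of a radial density, with equality for centered balls. For the second, we show that \emph{every} profile on $(0,r]$ can be continued beyond $r$ in such a way that the ratio of this density to $g^2$ stays below its value at $r$. The continuation is constant if $\alpha\ge1/2$ and linear if $\alpha<1/2$. With $r=1$, this gives the estimate needed outside $B$. With $r<1$, it produces competitors for the eigenvalue problem in $B$, and the minimality of $g$ then gives the estimate needed inside $B$.

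The paper is organized as follows. Section \ref{s:prelim} introduces the radial density. In Section \ref{s:ball} we show that $\mu(B)$ is attained by a radial field. The extension inequality is proved in Section \ref{s:ext}, and \eqref{e:intro} in Section \ref{s:main}. The last section deals with the optimality of the exponent.

We use the following notation. We write $p:=d+\alpha$ and $B_r:=B(0,r)$. The letter $\theta$ denotes a fixed unit vector, and $d\omega$ is the surface measure on $\partial B$. The norm in $L^2(D)$ is $\|\cdot\|_D$. Both this norm and \eqref{e:form} are also applied to vector-valued functions. The constants $c_1,c_2,\dots$ are positive and are numbered separately in each proof.

\section{Preliminaries}\label{s:prelim}

From now on $d\ge2$ and $\alpha\in(0,2)$ are fixed, and $\mu:=\mu(B)$. This number is finite, since Lipschitz functions have finite energy in $B$. Clearly $\mu(D)$ is translation invariant, and
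\begin{equation}\label{e:scaling}
\mu(rD)=r^{-\alpha}\mu(D),\qquad r>0.
\end{equation}

By a \emph{profile} we mean a real-valued Borel function $g$ on an interval with left endpoint $0$. We put $F_g(x):=g(|x|)x/|x|$ and
\begin{equation}\label{e:E}
E_g(r):=\int_{B_r}\frac{|g(r)\theta-F_g(y)|^2}{|r\theta-y|^{p}}\,dy,\qquad w_g(r):=E_g(r)-\mu\, g(r)^2 .
\end{equation}
These quantities do not depend on $\theta$, and they involve only the values of $g$ on $(0,r]$.

\begin{lemma}\label{l:density}
For every profile $g$ and every Borel set $D$ on which $F_g$ is defined,
\begin{equation}\label{e:density}
\EE_D(F_g)\le\int_DE_g(|x|)\,dx,
\end{equation}
with equality if $D=B_r$. If $0<r\le1$ and $F_g\in L^2(B_r)$, then
\begin{equation}\label{e:positive}
\int_{B_r}w_g(|x|)\,dx\ge0 .
\end{equation}
\end{lemma}

\pf By symmetry,
$$
\EE_D(F_g)=\int_D\int_{D\cap B_{|x|}}\frac{|F_g(x)-F_g(y)|^2}{|x-y|^p}\,dy\,dx,
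$$
which proves the first assertion. The components of $F_g$ are odd, so they have mean zero in $B_r$. Hence $\EE_{B_r}(F_g)\ge r^{-\alpha}\mu\|F_g\|_{B_r}^2$ by \eqref{e:scaling}, and \eqref{e:positive} follows. \qed

For $0\le t<1$, let
$$
K_0(t):=\int_{\partial B}\frac{d\omega}{|\theta-t\omega|^p},\qquad K_1(t):=\int_{\partial B}\frac{\theta\cdot\omega}{|\theta-t\omega|^p}\,d\omega .
$$
These are classical hypergeometric functions. We derive the facts about them that we need.

\begin{lemma}\label{l:series}
There are numbers $0<k_0\le k_1\le k_2\le\cdots$ such that
\begin{equation}\label{e:series}
K_0(t)=\sum_{n=0}^\infty k_nt^{2n},\qquad K_1(t)=\sum_{n=0}^\infty k_n\Big(1+\frac{\alpha}{d+2n}\Big)t^{2n+1}.
\end{equation}
\end{lemma}

\pf If $\theta\cdot\omega=\cos\varphi$, then $|\theta-t\omega|^2=(1-te^{i\varphi})(1-te^{-i\varphi})$. Thus $K_0$ extends holomorphically to the unit disc. Since it is even, it has an expansion as in \eqref{e:series}, with $k_0>0$.

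The vector field $y\mapsto(\theta-y)|\theta-y|^{-p}$ has divergence $\alpha|\theta-y|^{-p}$. The divergence theorem in $B_t$ and in $\{|y|>1/t\}$ gives
\begin{align*}
t^{d-1}\big(K_1(t)-tK_0(t)\big)&=\alpha\int_0^tK_0(s)s^{d-1}\,ds,\\
t^{\alpha}\big(K_0(t)-tK_1(t)\big)&=\alpha\int_0^tK_0(s)s^{\alpha-1}\,ds .
\end{align*}
The first identity yields the expansion of $K_1$. Comparing coefficients in the second, we get
$$
k_n=k_{n-1}\Big(1+\frac{\alpha}{d+2n-2}\Big)\Big(1+\frac{\alpha}{2n}\Big),\qquad n\ge1,
$$
so the sequence $(k_n)$ is increasing. \qed

\section{The spectral gap of the ball}\label{s:ball}

In this section we show that $\mu$ is attained by a field of the form $F_g$. To avoid questions of boundary regularity, we first work with smooth kernels.

For $0\le\eps\le1$, let $j_\eps(z):=(|z|^2+\eps^2)^{-p/2}$ and
$$
\EE^\eps(u):=\frac12\int_B\int_B|u(x)-u(y)|^2j_\eps(x-y)\,dx\,dy .
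$$
Then $\EE^\eps$ increases to $\EE^0=\EE_B$ as $\eps\downarrow0$. For $\eps>0$, $\EE^\eps$ is the quadratic form of the bounded self-adjoint operator
$$
L_\eps u(x):=m_\eps(x)u(x)-\int_Bj_\eps(x-y)u(y)\,dy,\qquad m_\eps(x):=\int_Bj_\eps(x-y)\,dy .
$$
By integrating only over $B\cap B(x,\eps)$, we see that
\begin{equation}\label{e:m}
m_\eps(x)\ge c(d,\alpha)\,\eps^{-\alpha},\qquad x\in\overline B .
\end{equation}

The next lemma is a standard compactness statement, in the spirit of \cite{BBM}.

\begin{lemma}\label{l:compact}
Let $\eps_n\in[0,1]$ tend to $0$, and suppose that $\|u_n\|_B$ and $\EE^{\eps_n}(u_n)$ are bounded. Then a subsequence of $(u_n)$ converges in $L^2(B)$, and its limit $u$ satisfies $\EE_B(u)\le\limsup_n\EE^{\eps_n}(u_n)$.
\end{lemma}

\pf For $\delta\in(0,1]$, the operator
$$
T_\delta u(x):=m_\delta(x)^{-1}\int_Bj_\delta(x-y)u(y)\,dy
$$
is compact on $L^2(B)$. If $\eps_n\le\delta$, then Jensen's inequality and \eqref{e:m} give
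$$
\|u_n-T_\delta u_n\|_B^2\le c_1\delta^\alpha\EE^\delta(u_n)\le c_1\delta^\alpha\EE^{\eps_n}(u_n).
$$
Therefore $(u_n)$ is totally bounded in $L^2(B)$. Since $\EE^\delta$ is continuous on $L^2(B)$, every limit point $u$ satisfies $\EE^\delta(u)\le\limsup_n\EE^{\eps_n}(u_n)$. Now let $\delta\downarrow0$. \qed

Taking $\eps_n=0$, we see that the closed form $\EE_B$ has discrete spectrum.

The idea of using derivatives of a radial eigenfunction as test functions, which appears in the next proof, is classical. See \cite{FFTW} for its use in the fractional Dirichlet problem.

\begin{prop}\label{p:ball}
There exists a profile $g$ on $(0,1)$ such that $\|F_g\|_B=1$ and $\EE_B(F_g)=\mu$.
\end{prop}

\pf Let $\eps>0$ be so small that $\min_{\overline B}m_\eps>\mu$. Let $\mu_\eps\le\mu$ be the bottom of the spectrum of $L_\eps$ on the invariant subspace of functions with mean zero. The operator $L_\eps$ is a compact perturbation of multiplication by $m_\eps$, so $\mu_\eps$ lies below its essential spectrum and is an eigenvalue. Let $v$ be a corresponding eigenfunction with mean zero. Since
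$$
v(x)=\frac1{m_\eps(x)-\mu_\eps}\int_Bj_\eps(x-y)v(y)\,dy,
$$
$v$ is smooth on $\overline B$. We claim that there is a profile $g_\eps$ such that
\begin{equation}\label{e:geps}
\|F_{g_\eps}\|_B=1,\qquad \EE^\eps(F_{g_\eps})\le\mu_\eps .
\end{equation}

\noindent{\it Case 1. $v$ is not radial.} After a rotation, $v$ is not invariant under the reflection $x\mapsto x^*$ in $\{x_1=0\}$. Then $u(x):=v(x)-v(x^*)$ is an eigenfunction which is odd in $x_1$. Let $B^+:=B\cap\{x_1>0\}$. For functions odd in $x_1$ we have
$$
\EE^\eps(u)=\int_Bm_\eps u^2\,dx-2\int_{B^+}\int_{B^+}u(x)u(y)\big(j_\eps(x-y)-j_\eps(x-y^*)\big)\,dx\,dy,
$$
and the kernel in the last integral is non-negative. Hence $\widetilde u:={\rm sgn}(x_1)|u|$ also minimizes the Rayleigh quotient among functions with mean zero, and so it is an eigenfunction.

The closed subspace of functions of the form $g(|x|)x_1/|x|$ is invariant under $L_\eps$, because $L_\eps$ commutes with orthogonal transformations. The projection of $\widetilde u$ onto this subspace is non-zero, since $\int_B\widetilde u\,x_1\,dx>0$. It is therefore an eigenfunction for $\mu_\eps$. Summing over the $d$ coordinates and normalizing, we obtain \eqref{e:geps}.

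\medskip
\noindent{\it Case 2. $v$ is radial.} Let $v_1$ be the value of $v$ on $\partial B$, and put
$$
N(x):=\int_{\partial B}j_\eps(x-\omega)\,\omega\,d\omega .
$$
We differentiate $L_\eps v(x)=\int_B(v(x)-v(y))j_\eps(x-y)\,dy$ and integrate by parts in $y$. This gives
$$
\mu_\eps\nabla v=L_\eps\nabla v-(v-v_1)N .
$$
Taking the inner product with $\nabla v$ and integrating by parts once more, we get
$$
\EE^\eps(\nabla v)=\mu_\eps\|\nabla v\|_B^2-\frac12\int_B(v-v_1)^2\,{\rm div}N\,dx .
$$
For $x\in B$,
$$
{\rm div}N(x)=p\int_{\partial B}\frac{1-x\cdot\omega}{(|x-\omega|^2+\eps^2)^{1+p/2}}\,d\omega\ge0 .
$$
Since $v$ is radial and not constant, $\nabla v$ is a non-zero field of the form $F_g$. Thus \eqref{e:geps} holds in this case too.

\medskip
By Lemma \ref{l:compact}, $F_{g_\eps}$ converges in $L^2(B)$ along some sequence $\eps\downarrow0$. The limit is a field $F_g$ with $\|F_g\|_B=1$ and $\EE_B(F_g)\le\mu$. The opposite inequality follows from Lemma \ref{l:density}. \qed

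\section{Extension of radial fields}\label{s:ext}

For the rest of the paper, let
$$
\beta:=\begin{cases}1,&0<\alpha<1/2,\\ 0,&1/2\le\alpha<2.\end{cases}
$$
Let $M$ be the value of $E_g(1)$ for the profile $g(\rho)=\rho^\beta$, that is,
\begin{equation}\label{e:M}
M:=\int_0^1\big((1+t^{2\beta})K_0(t)-2t^\beta K_1(t)\big)t^{d-1}\,dt .
\end{equation}
For $y\in B\setminus\{0\}$ we have $\big|\theta-|y|^{\beta-1}y\big|\le2|\theta-y|$, and so $0<M<\infty$. Define
$$
U(t):=t^{p+2\beta}K_0(t),\qquad V(t):=t^{p+\beta}\big(t^\beta K_0(t)-K_1(t)\big).
$$
By Lemma \ref{l:series}, $U'>0$ on $(0,1)$.

\begin{lemma}\label{l:J}
It holds that
$$
J:=\int_0^1t^{-\alpha}\,\frac{V'(t)^2}{U'(t)}\,dt<\alpha M .
$$
\end{lemma}

\pf {\it Case 1. $\alpha\ge1/2$.} Here
$$
V(t)=\int_{\partial B}\frac{1-\theta\cdot\omega}{|t^{-1}\theta-\omega|^{p}}\,d\omega,\qquad M=2\int_0^1V(t)t^{-1-\alpha}\,dt .
$$
Since $s\mapsto|s\theta-\omega|$ is increasing on $[1,\infty)$, we have $V'\ge0$. By \eqref{e:series},
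$$
U'(t)-V'(t)=(t^pK_1(t))'\ge\sum_{n=0}^\infty(p+2n)k_nt^{p+2n}=tU'(t).
$$
Thus $0\le V'\le(1-t)U'$. Note that $V(0)=0$ and
$$
(1-t)t^{-\alpha}=\int_t^1\big(s+\alpha(1-s)\big)s^{-1-\alpha}\,ds .
$$
Hence, by Tonelli's theorem,
$$
J\le\int_0^1(1-t)t^{-\alpha}V'(t)\,dt=\int_0^1\big(s+\alpha(1-s)\big)V(s)s^{-1-\alpha}\,ds .
$$
As $\alpha\ge1/2$, we have $s+\alpha(1-s)<2\alpha$ for $0<s<1$. Therefore $J<\alpha M$.

\medskip
\noindent{\it Case 2. $\alpha<1/2$.} Put $b_n:=(p+2n+2)k_n$ for $n\ge0$, and $b_{-1}:=0$. By \eqref{e:series},
$$
(1-t^2)U'(t)=\sum_{n=0}^\infty(b_n-b_{n-1})t^{p+2n+1},\qquad -V'(t)=\sum_{n=0}^\infty\frac{\alpha b_n}{d+2n}\,t^{p+2n+1}.
$$
We have $\alpha b_0/d\le b_0/2$. For $n\ge1$, since $k_{n-1}\le k_n$,
$$
\frac{\alpha b_n}{d+2n}=\alpha k_n\Big(1+\frac{\alpha+2}{d+2n}\Big)\le k_n\le\frac{b_n-b_{n-1}}2 .
$$
Thus $|V'|\le\frac12(1-t^2)U'$. Let
$$
S:=\sum_{n=0}^\infty\frac{k_n}{(d+2n)(d+2n+2)}=\frac12\int_B\frac{1-|y|^2}{|\theta-y|^p}\,dy .
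$$
This is finite because $1-|y|^2\le2|\theta-y|$ and $\alpha<1$. Integrating term by term, we get
$$
J\le\frac12\int_0^1(1-t^2)t^{-\alpha}|V'(t)|\,dt=\sum_{n=0}^\infty\frac{\alpha(p+2n+2)k_n}{(d+2n)(d+2n+2)(d+2n+4)}\le\alpha S .
$$
On the other hand, by \eqref{e:M} and \eqref{e:series},
$$
M=\int_0^1\Big((1-t^2)K_0(t)-2t\big(K_1(t)-tK_0(t)\big)\Big)t^{d-1}\,dt=2(1-\alpha)S>S .
$$
This completes the proof. \qed

Let $C_0:=M-J/\alpha>0$. For a profile $g$ defined at least on $(0,r]$, we put
$$
g^r(\rho):=\begin{cases}g(\rho),&0<\rho\le r,\\ g(r)(\rho/r)^\beta,&\rho>r.\end{cases}
$$

\begin{prop}[Extension inequality]\label{p:ext}
Let $g$ be a profile on $(0,r]$ with $E_g(r)<\infty$. Then for all $s>r$,
\begin{equation}\label{e:ext}
(r/s)^{2\beta}E_{g^r}(s)\le E_g(r)-C_0\,g(r)^2(r^{-\alpha}-s^{-\alpha}).
\end{equation}
In particular, if $w_g(r)\le0$, then for all $s>r$,
\begin{equation}\label{e:ext-w}
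w_{g^r}(s)\le w_g(r)-C_0\,g^r(s)^2(r^{-\alpha}-s^{-\alpha}).
\end{equation}
\end{prop}

\pf By scaling we may assume that $r=1$. Let $b:=g(1)$, and write $g^1(\rho)=\rho^\beta(b+h(\rho))$, so that $h=0$ on $[1,\infty)$. For $s\ge1$ and $y=\rho\omega$,
$$
g^1(s)\theta-F_{g^1}(y)=b\,(s^\beta\theta-\rho^\beta\omega)-\rho^\beta h(\rho)\,\omega .
$$
We check that both terms on the right are square integrable in $B_s$ with respect to $|s\theta-y|^{-p}dy$. For the first term this follows from $M<\infty$. For the second term and $s=1$, it then follows from $E_g(1)<\infty$. For $s>1$ we use that $|s\theta-y|\ge|\theta-y|$ when $y\in B$.

We may therefore expand the square in \eqref{e:E}. Integrating first in $\omega$, we obtain
$$
s^{-2\beta}E_{g^1}(s)=b^2Ms^{-\alpha}+\int_0^1\Big(h(\rho)^2U(\rho/s)+2bh(\rho)V(\rho/s)\Big)\frac{d\rho}{\rho^{1+\alpha}},\qquad s\ge1 .
$$
Since $h^2U'+2bhV'\ge-b^2(V')^2/U'$, it follows that
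\begin{align*}
&E_g(1)-s^{-2\beta}E_{g^1}(s)\\
&=b^2M(1-s^{-\alpha})+\int_0^1\int_{\rho/s}^{\rho}\Big(h(\rho)^2U'(t)+2bh(\rho)V'(t)\Big)dt\,\frac{d\rho}{\rho^{1+\alpha}}\\
&\ge b^2M(1-s^{-\alpha})-b^2\int_0^1\frac{V'(t)^2}{U'(t)}\int_t^{st}\frac{d\rho}{\rho^{1+\alpha}}\,dt\\
&=b^2(1-s^{-\alpha})(M-J/\alpha).
\end{align*}
This is \eqref{e:ext}. Subtracting $\mu b^2$ and multiplying by $s^{2\beta}$, we get
$$
w_{g^1}(s)\le s^{2\beta}w_g(1)-C_0\,g^1(s)^2(1-s^{-\alpha}),
$$
which implies \eqref{e:ext-w} when $w_g(1)\le0$. \qed

\section{Szeg\H{o}--Weinberger inequality}\label{s:main}

We first combine Propositions \ref{p:ball} and \ref{p:ext} to construct the test field.

\begin{prop}\label{p:field}
There exist a profile $g$ on $(0,\infty)$ and constants $b>0$ and $\Lambda\ge0$ such that $g(s)=bs^\beta$ for $s\ge1$, and
\begin{align}
&\|F_g\|_B=1,\qquad \int_Bw_g(|x|)\,dx=0,\label{e:zero}\\
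&w_g(r)\ge-\Lambda,\qquad 0<r<1,\label{e:inside}\\
&w_g(s)\le-\Lambda-C_0\,g(s)^2(1-s^{-\alpha}),\qquad s>1.\label{e:outside}
\end{align}
\end{prop}

\pf On $(0,1)$, let $g$ be the profile from Proposition \ref{p:ball}. By Lemma \ref{l:density}, $w_g(|\cdot|)$ is integrable in $B$ and \eqref{e:zero} holds. For $0<r<1$, define
\begin{equation}\label{e:q}
q(r):=\frac1{|B\setminus B_r|}\int_{B_r}w_g(|x|)\,dx=-\frac1{|B\setminus B_r|}\int_{B\setminus B_r}w_g(|x|)\,dx .
\end{equation}
By \eqref{e:positive}, $q\ge0$.

\medskip
\noindent{\it Step 1.} We show that
\begin{equation}\label{e:wq}
w_g(r)\ge-q(r),\qquad 0<r<1 .
\end{equation}
This is clear if $w_g(r)>0$. If $w_g(r)\le0$, we apply \eqref{e:positive} in $B$ to the profile $g^r$. Since $w_{g^r}=w_g$ on $(0,r]$, it follows from \eqref{e:ext-w} that
$$
0\le\int_Bw_{g^r}(|x|)\,dx\le\int_{B_r}w_g(|x|)\,dx+|B\setminus B_r|\,w_g(r).
$$
This is \eqref{e:wq}.

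The function $q$ is locally absolutely continuous on $(0,1)$, and by \eqref{e:wq},
$$
q'(r)=\frac{d\,r^{d-1}}{1-r^d}\big(w_g(r)+q(r)\big)\ge0\qquad\text{for a.e. }r .
$$
Hence $q(r)$ increases to a limit $\Lambda\in[0,\infty]$ as $r\uparrow1$. Now \eqref{e:inside} follows from \eqref{e:wq}.

\medskip
\noindent{\it Step 2.} We choose the value $g(1)$. Let $t_n\uparrow1$. By the second expression in \eqref{e:q}, there are $r_n\in(t_n,1)$ such that
\begin{equation}\label{e:rn}
E_g(r_n)+q(t_n)\le\mu\,g(r_n)^2 .
\end{equation}
Suppose that $|g(r_n)|\to\infty$ along a subsequence. Dividing \eqref{e:rn} by $g(r_n)^2$ and using Fatou's lemma in \eqref{e:E}, we get $\int_B|\theta-y|^{-p}dy\le\mu$. This is impossible, since the integral diverges.

We may thus assume that $g(r_n)\to b\in\R$. Put $g(1):=b$. By \eqref{e:rn} and Fatou's lemma,
\begin{equation}\label{e:at1}
E_g(1)+\Lambda\le\mu b^2 .
\end{equation}
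In particular, $\Lambda<\infty$ and $w_g(1)\le-\Lambda\le0$. If $b=0$, then \eqref{e:at1} gives $E_g(1)=0$, and hence $F_g=0$ a.e.\ in $B$. This contradicts \eqref{e:zero}. Replacing $g$ by $-g$ if necessary, we therefore have $b>0$.

Finally, put $g(s):=bs^\beta$ for $s>1$. Then \eqref{e:outside} follows from \eqref{e:ext-w} with $r=1$. \qed

In the rest of this section, $g$, $b$ and $\Lambda$ are as in Proposition \ref{p:field}, and $F:=F_g$. The next lemma is Weinberger's centering argument \cite{W}, adapted to unbounded sets.

\begin{lemma}\label{l:center}
Suppose that $0<|D|<\infty$ and $\mu(D)>0$. Then $\int_D|x|^2dx<\infty$, and there exists $z\in\R^d$ such that $\int_DF(x-z)\,dx=0$.
\end{lemma}

\pf Let $u_R(x):=\min\{|x|,R\}$. Applying \eqref{e:mu} to $u_R$ minus its mean, we get
$$
\int_D\int_D(u_R(x)-u_R(y))^2dx\,dy\le\frac{2|D|}{\mu(D)}\EE_D(u_R)\le\frac{|D|}{\mu(D)}\int_D\int_D|x-y|^{2-p}dx\,dy .
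$$
The right-hand side is finite because $-d<2-p<0$. Letting $R\to\infty$, we see that $\int_D(|x|-|y|)^2dx<\infty$ for some $y$. This proves the first assertion.

Write $F=bG+H$, where $G(x):=\max\{|x|,1\}^{\beta-1}x$. Then $G$ is continuous with at most linear growth, while $H$ is square integrable and vanishes outside $B$. Hence $\Gamma(z):=\int_DF(x-z)\,dx$ is continuous. As $|z|\to\infty$, the contribution of $H$ tends to zero, because $|D\cap B(z,1)|\to0$. By dominated convergence,
$$
|z|^{-\beta-1}\,z\cdot\Gamma(z)\to-b|D|<0\qquad\text{as }|z|\to\infty .
$$
Thus $\Gamma$ points inward on a large sphere, and it has a zero by Brouwer's theorem. \qed

\begin{thm}\label{t:main}
Let $d\ge2$ and $\alpha\in(0,2)$. There exists $C=C(d,\alpha)>0$ such that for every Borel set $D\subset\R^d$ with $0<|D|<\infty$,
$$
|D|^{\alpha/d}\mu(D)\le|B|^{\alpha/d}\mu(B)-C\sA(D)^2 .
$$
In particular, $|D|^{\alpha/d}\mu(D)\le|B|^{\alpha/d}\mu(B)$, with equality if and only if $D$ is a ball up to a null set.
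\end{thm}

\pf By \eqref{e:scaling} we may assume that $|D|=|B|$. The field in Proposition \ref{p:ball} is not constant, so $\mu>0$. Since $\sA(D)\le2$, the case $\mu(D)=0$ is trivial. Suppose that $\mu(D)>0$. By Lemma \ref{l:center}, after a translation of $D$ we have $F\in L^2(D)$ and $\int_DF\,dx=0$. Put
$$
m:=|D\setminus B|=|B\setminus D|,\qquad I:=\int_{D\setminus B}|F(x)|^2(1-|x|^{-\alpha})\,dx .
$$
If $m=0$, then $D=B$ up to a null set. Assume that $m>0$.

We apply \eqref{e:mu} to each component of $F$. Using \eqref{e:density} in the first line below, \eqref{e:zero} in the second, and \eqref{e:inside}--\eqref{e:outside} in the third, we get
\begin{align}
(\mu(D)-\mu)\|F\|_D^2&\le\EE_D(F)-\mu\|F\|_D^2\le\int_Dw_g(|x|)\,dx\nonumber\\
&=\int_{D\setminus B}w_g(|x|)\,dx-\int_{B\setminus D}w_g(|x|)\,dx\nonumber\\
&\le(-\Lambda m-C_0I)+\Lambda m=-C_0I .\label{e:deficit}
\end{align}

Splitting $D$ along the spheres of radii $1$ and $2$, we have
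$$
\|F\|_D^2\le1+4b^2|B|+(1-2^{-\alpha})^{-1}I\le c_1(1+I).
$$
Let $R>1$ be given by $|B_R\setminus B|=m/2$. At least half of $D\setminus B$ lies outside $B_R$. Since $m\le|B|$,
$$
I\ge\frac{b^2m}2\Big(1-\Big(1+\frac m{2|B|}\Big)^{-\alpha/d}\Big)\ge c_2m^2 .
$$
Inserting the last two estimates into \eqref{e:deficit}, we arrive at
$$
\mu-\mu(D)\ge\frac{C_0I}{c_1(1+I)}\ge c_3m^2>0 .
$$
Here $c_3$ depends only on $d$ and $\alpha$, and $\sA(D)\le2m/|B|$. This proves both assertions. \qed

\section{Optimality of the exponent}

As in the case of the Laplacian \cite{BP}, we look for a deformation of the ball under which the multiple eigenvalue $\mu$ does not split to first order. A symmetry argument provides one without any computation of shape derivatives.

\begin{thm}\label{t:sharp}
Let $d\ge2$ and $\alpha\in(0,2)$. There exist $C\ge1$ and, for all small $\eps>0$, smooth convex open sets $D_\eps$ with $|D_\eps|=|B|$ such that
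$$
C^{-1}\eps\le\sA(D_\eps)\le C\eps\qquad\text{and}\qquad\mu(B)-\mu(D_\eps)\le C\eps^2 .
$$
\end{thm}

\pf Let $W$ be the eigenspace of $\EE_B$ for the eigenvalue $\mu$. By Lemma \ref{l:compact}, $W$ is finite dimensional, and
\begin{equation}\label{e:gap}
\EE_B(f)-\mu\|f\|_B^2\ge c_1\EE_B(f)
\end{equation}
for all $f$ of finite energy that are orthogonal to $W$ and to the constants.

Let ${\mathcal H}_n$ be the space of homogeneous harmonic polynomials of degree $n$. For $P\in{\mathcal H}_n$, define
$$
a_P(u,v):=-\frac p2\int_B\int_B(u(x)-u(y))(v(x)-v(y))\frac{(\nabla P(x)-\nabla P(y))\cdot(x-y)}{|x-y|^{p+2}}\,dx\,dy .
$$
Since $\nabla P$ is Lipschitz in $B$, we have $|a_P(u,v)|\le c(P)\EE_B(u)^{1/2}\EE_B(v)^{1/2}$.

The map $P\mapsto a_P|_{W\times W}$ is linear and commutes with the action of $O(d)$. Its target is a finite dimensional representation which does not depend on $n$. The representations ${\mathcal H}_n$ are irreducible and pairwise inequivalent, so the map is zero for all large $n$. Fix such an $n\ge2$ and a non-zero $P\in{\mathcal H}_n$.

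Let $\Phi_\eps$ be the flow of $\nabla P$, which is defined near $\overline B$ for small $\eps$, and put $D_\eps:=\Phi_\eps(B)$. This set is smooth, and it is convex for small $\eps$. Since $\Delta P=0$, the flow preserves Lebesgue measure. Moreover, $\Phi_\eps={\rm id}+\eps\nabla P+O(\eps^2)$ in $C^1(\overline B)$. Expanding $|\Phi_\eps(x)-\Phi_\eps(y)|^{-p}$, we see that $u$ and $u\circ\Phi_\eps^{-1}$ have finite energy simultaneously, and that
$$
\EE_{D_\eps}(u\circ\Phi_\eps^{-1})\ge\EE_B(u)+\eps a_P(u,u)-c_2\eps^2\EE_B(u).
$$

Let $u$ have finite energy and mean zero, with $\|u\|_B=1$. Write $u=v+f$ with $v\in W$ and $f\perp W$. Then $\EE_B(u)=\EE_B(v)+\EE_B(f)$, $\EE_B(v)=\mu\|v\|_B^2\le\mu$ and $a_P(v,v)=0$. By \eqref{e:gap}, for small $\eps$,
$$
\EE_{D_\eps}(u\circ\Phi_\eps^{-1})-\mu\ge\frac{c_1}2\EE_B(f)-c_3\eps\,\EE_B(f)^{1/2}-c_3\eps^2\ge-c_4\eps^2 .
$$
Hence $\mu(D_\eps)\ge\mu-c_4\eps^2$.

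It remains to estimate the asymmetry. The radial function of $D_\eps$ is $1+\eps nP(\omega)+O(\eps^2)$, so $|D_\eps\triangle B|=O(\eps)$. Any unit ball $B(z,1)$ with $|D_\eps\triangle B(z,1)|\le|D_\eps\triangle B|$ therefore has $|z|=O(\eps)$, and its radial function is $1+z\cdot\omega+O(\eps^2)$. For such a ball,
$$
|D_\eps\triangle B(z,1)|=\int_{\partial B}|\eps nP(\omega)-z\cdot\omega|\,d\omega+O(\eps^2)\ge c_5\eps,
$$
because $P$ is at a positive distance from the linear functions in $L^1(\partial B)$. This completes the proof. \qed

\end{document}
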